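\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\Curr}{\operatorname{Curr}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\dd}{\partial_\infty^{(2)}\Gamma}
\newcommand{\Ec}[1]{\mathcal E_{\mathrm{#1}}}
\newcommand{\hE}[1]{\widehat{\mathcal E}_{\mathrm{#1}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Ending currents without Cannon--Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minsky and Wang attached several sets of ending currents to a proper action of a hyperbolic group on a Gromov hyperbolic space, and compared them when a Cannon--Thurston map exists. We determine which of their relations hold without this hypothesis. For every action, translation length extends continuously to geodesic currents. The contracting currents are its zeros, and their supports consist of limits of escaping closed geodesics. In contrast, we construct an action of a free group with a contracting current that is not a limit of escaping multigeodesics. We also answer their question on geometric finiteness in $\Hb^n$ for groups whose cusps have disjoint invariant horoballs.
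\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a hyperbolic $3$-manifold, the closed geodesics that are short relative to their word length and those that leave every compact set lead to the same invariant, Thurston's ending lamination. Minsky and Wang \cite{MW} recently studied this picture for a hyperbolic group acting on an arbitrary Gromov hyperbolic space. The main part of their comparison theorem assumes a Cannon--Thurston map. Such a map need not exist \cite{BR}, even for discrete groups of isometries of real hyperbolic space \cite{Du,Ray}. In this paper we determine what remains of the theorem for a general action.

Throughout, $\Gamma$ is a non-elementary hyperbolic group, and $\rho$ is a properly discontinuous isometric action of $\Gamma$ on a proper geodesic $\delta$-hyperbolic space $X$ with base point $o$. We write $go$ for $\rho(g)o$. A \emph{current} is a locally finite measure on the space $\dd$ of pairs of distinct boundary points, invariant under $\Gamma$ and the flip. An element $\gamma$ of infinite order has a counting current
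\[\widehat\gamma=\sum_{g\in\Gamma/\langle\gamma\rangle}\big(\delta_{g(\gamma^+,\gamma^-)}+\delta_{g(\gamma^-,\gamma^+)}\big)~,\]
a stable word length $\|\gamma\|$, and a stable translation length $\ell_\rho(\gamma)$ in $X$. Let $r(\gamma)$ be the distance from $\Gamma o$ to an axis of $\rho(\gamma)$, with $r(\gamma)=\infty$ if $\rho(\gamma)$ is parabolic.

\medskip\noindent{\bf Ending currents.}
Following \cite{MW}, we consider three sets of projective currents:
\begin{itemize}
\item $\hE{cont}$, the limits of $\widehat\gamma_n$ with $\ell_\rho(\gamma_n)/\|\gamma_n\|\to0$;
\item $\hE{esc}$, the limits of $\widehat\gamma_n$ with $r(\gamma_n)\to\infty$;
\item $\hE{esc,m}$, the limits of finite positive sums $\sum_i a_{ni}\widehat\gamma_{ni}$ with $\min_i r(\gamma_{ni})\to\infty$.
\end{itemize}
Omitting the hat denotes the union of the supports. The closed set $\Ec{esc,h}\subset\dd$ consists of the limits of pairs $(\gamma_n^+,\gamma_n^-)$ with $r(\gamma_n)\to\infty$. A \emph{Cannon--Thurston map} is a continuous extension $\xi:\partial_\infty\Gamma\to\partial_\infty X$ of the orbit map. When it exists, $\Omega\subset\dd$ denotes the set of pairs that it identifies.

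\medskip\noindent{\bf Relations among the currents.}
By \cite[Theorem~B]{MW}, one always has $\hE{esc}\subset\hE{esc,m}\subset\hE{cont}$. If a Cannon--Thurston map exists, the same theorem gives:
\begin{enumerate}
\item[(i)] $\hE{esc,m}=\hE{cont}$, and hence $\Ec{esc,m}=\Ec{cont}$;
\item[(ii)] $\Ec{cont}\subset\Ec{esc,h}$;
\item[(iii)] $\hE{cont}$ is the set of currents supported in $\Omega$.
\end{enumerate}
To make sense of (iii) in general, let $\Omega^*$ be the set of $(x,y)\in\dd$ such that, along a geodesic $(g_t)$ from $y$ to $x$ in $\Gamma$, the Gromov products $(g_{-s}o,g_to)_o$ with $s,t\geq0$ are unbounded. This is an invariant Borel set, and it equals $\Omega$ when $\xi$ exists. Our first theorem proves (ii) and (iii) for all actions.

\begin{theoremalpha}\label{A}
For every action $\rho$ as above, the following hold.
\begin{enumerate}
\item There is a unique continuous linear function $L_\rho:\Curr(\Gamma)\to[0,\infty)$ with $L_\rho(\widehat\gamma)=\ell_\rho(\gamma)$ for all $\gamma$ of infinite order.
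\item For a nonzero current $\mu$,
\[\mu\in\hE{cont}\iff L_\rho(\mu)=0\iff\mu(\dd\setminus\Omega^*)=0~.\]
\item $\Ec{cont}\subset\Ec{esc,h}$.
\end{enumerate}
\end{theoremalpha}

Part (1) was known for cocompact actions, by Bonahon \cite{Bo2} and Erlandsson--Parlier--Souto \cite{EPS}. Cantrell--Reyes \cite{CR} treat actions with bounded backtracking; among proper actions these are the convex-cocompact ones. For Kleinian surface groups, continuity of length on measured laminations goes back to Thurston; see \cite{Br}.

Relation (i), on the other hand, is false in general, even at the level of supports.

\begin{theoremalpha}\label{B}
The free group of rank $5$ acts freely on a locally finite hyperbolic graph, with every nontrivial element loxodromic, in such a way that $\Ec{esc,m}\subsetneq\Ec{cont}$. In particular $\hE{esc,m}\subsetneq\hE{cont}$.
\end{theoremalpha}

When a Cannon--Thurston map does exist, \cite[Theorem~B]{MW} also gives $\Ec{esc,h}\subset\Omega$. We show that this is an equality, and that single geodesics suffice for ergodic currents.

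\begin{theoremalpha}\label{C}
If $\rho$ admits a Cannon--Thurston map, then $\Ec{esc,h}=\Omega$, and every ergodic current in $\hE{cont}$ lies in $\hE{esc}$.
\end{theoremalpha}

By ergodic decomposition, $\Ec{esc}$ is then dense in $\Ec{cont}$. This reverses the implication (4)$\Rightarrow$(5) of \cite[Theorem~F]{MW}.

\subsection{Geometric finiteness}
For a quasiconvex subgroup $P$, write $[P]=\Gamma\cdot\partial_\infty^{(2)}P$. A geometrically finite action with parabolic subgroups $\Pc$ satisfies $\Ec{cont}=\bigcup_{P\in\Pc}[P]$. Minsky and Wang show that the converse fails for general $X$, and they ask in \cite[Section~4.4]{MW} whether it holds in $\Hb^n$.

\begin{theoremalpha}\label{D}
Let $X=\Hb^n$, and let $\Pc$ be a finite set of pairwise non-conjugate maximal parabolic subgroups. Suppose that the fixed points of their conjugates are the centers of an invariant family of disjoint horoballs. If $\Ec{cont}\subset\bigcup_{P\in\Pc}[P]$, then $\rho$ is geometrically finite with parabolic subgroups $\Pc$.
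\end{theoremalpha}

No Cannon--Thurston map is assumed. The horoballs exist whenever $\rho(\Gamma)$ lies in a geometrically finite group. By the Margulis lemma they also exist if each $\rho(P)$ contains a nontrivial pure translation. We do not settle the remaining case of the question, in which irrational screw parabolics prevent such horoballs from existing.

\subsection{Structure of the paper}
Section~\ref{s:length} proves that distance in $X$ is almost additive along geodesics of $\Gamma$, and deduces Theorem~\ref{A}(1) and (2). In Section~\ref{s:escape} a closing lemma gives Theorem~\ref{A}(3) and Theorem~\ref{C}. Section~\ref{s:example} constructs the example for Theorem~\ref{B}, and Section~\ref{s:gf} proves Theorem~\ref{D}.

\section{Continuity of length}\label{s:length}

\subsection{Geodesic polygons}
We take $\delta$-hyperbolicity to mean that the map from a geodesic triangle to its comparison tripod has fibers of diameter at most $\delta$. We regard a polygon as the disjoint union of its sides, with length measure $|\cdot|$. The bisection in the next proof is due to Ol'shanskii \cite{Ol}, and Osin \cite{Os} used it in a similar recursion.

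\begin{lemma}\label{polygon}
There is $C_0=C_0(\delta)$ with the following property. Let $A$ be a Borel subset of a geodesic $n$-gon, and let $A'$ be the set of points of the polygon within $C_0$ of a point of $A$ on another side. Then $|A|\leq|A'|+C_0n$.
\end{lemma}

\begin{proof}
Define $A'$ using the constant $64\delta$, and let $F(n)$ be the supremum of $|A|-|A'|$ over $n$-gons. It suffices to show that $F(n)=O(n)$.

If $n\leq64$, triangulate by diagonals. In each triangle the tripod map pairs up points of different sides. Following these pairings across the diagonals gives a measure-preserving involution of the polygon, defined off a finite set. It sends each point to another side and moves it by at most $64\delta$. Hence $F(n)\leq0$.

If $n>64$, divide the polygon into four arcs with at least $\lfloor n/4\rfloor$ sides each. In the geodesic quadrilateral with the same corners, two opposite sides come within $4\delta$. Each side lies within $\delta(1+\log_2n)$ of its arc. So two opposite arcs are joined by a geodesic of length at most $C\log n$, where $C=C(\delta)$. Cutting along it produces polygons with $n_1,n_2\geq n/4$ sides, where $n\leq n_1+n_2\leq n+4$. Applying the definition of $F$ to both gives
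\[F(n)\leq F(n_1)+F(n_2)+2C\log n~.\]
Since $\sqrt{n_1}+\sqrt{n_2}\geq\frac43\sqrt n$, induction gives $F(n)\leq C'(n-4\sqrt n)$ for all $n\geq16$, with $C'=C'(\delta)$.
\end{proof}

We consider maps $c$ from intervals to $X$ such that
\begin{equation}\label{proper}
d(c(s),c(t))\leq\kappa|s-t|+\kappa~,\qquad d(c(s),c(t))\leq R\ \Rightarrow\ |s-t|\leq\Theta(R)~,
\end{equation}
for a fixed constant $\kappa$ and function $\Theta$. By properness, the images of uniform quasi-geodesics of $\Gamma$ satisfy \eqref{proper}.

\begin{corollary}\label{far}
If $R>2(C_0+\kappa)$, the points of $[c(0),c(T)]$ at distance more than $R$ from $c([0,T])$ have measure at most $C_0(2\kappa T/R+2)$.
\end{corollary}

\begin{proof}
Cut $[0,T]$ into $\lceil2\kappa T/R\rceil$ equal intervals. Their chords, together with $[c(0),c(T)]$, form a polygon. If $A$ is the set in question, then $A'$ is empty.
\end{proof}

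\begin{proposition}[Almost additivity]\label{additive}
For every $\epsilon>0$ there is $C_\epsilon$, depending only on $\epsilon,\delta,\kappa,\Theta$, such that for all $0=t_0<\dots<t_k=T$,
\[\sum_{i=1}^k d(c(t_{i-1}),c(t_i))\leq d(c(0),c(T))+\epsilon T+C_\epsilon k~.\]
\end{proposition}

\begin{proof}
Fix a large $R$ and put $\Theta'=\Theta(2R+C_0)+1$. Consider the polygon with sides $\sigma_i=[c(t_{i-1}),c(t_i)]$ and $\sigma_0=[c(0),c(T)]$. Let $A$ consist, for each $i\geq1$, of the points of $\sigma_i$ within $R$ of $c([t_{i-1}+\Theta',t_i-\Theta'])$. By \eqref{proper}, points of $A$ on different sides are more than $C_0$ apart. Thus $A'\cap A=\emptyset$.

A point of $\sigma_i\setminus A$ is either more than $R$ from $c([t_{i-1},t_i])$, or within $R+\kappa\Theta'+\kappa$ of an end of $\sigma_i$. By Corollary~\ref{far}, these points have total measure $E\leq2C_0\kappa T/R+C_Rk$. Lemma~\ref{polygon} gives
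\[\sum_{i\geq1}|\sigma_i|-E=|A|\leq|\sigma_0|+E+C_0(k+1)~.\]
Now take $R\geq4C_0\kappa/\epsilon$.
\end{proof}

\subsection{The length of a current}
Let $\Gc=\dd\times\Rb$ be the geodesic flow space of $\Gamma$, with flow $\phi$ \cite{Mi}. The group acts on $\Gc$ properly and cocompactly, commuting with $\phi$ and the flip, and the flow lines are uniform quasi-geodesics.

Fix a continuous, compactly supported $\psi\geq0$ on $\Gc$ with $\sum_g\psi(g^{-1}v)=1$. For each $v$ choose $g_v\in\Gamma$ with $\psi(g_v^{-1}v)>0$. The paths $c_v(t)=g_{\phi^tv}\,o$ satisfy \eqref{proper} uniformly. Set
\[D_T(v)=\sum_{g,h\in\Gamma}\psi(g^{-1}v)\,\psi(h^{-1}\phi^Tv)\,d(go,ho)~.\]
This function is continuous and $\Gamma$-invariant. It differs from $d(c_v(0),c_v(T))$ by a uniformly bounded amount, and $D_{S+T}\leq D_S+D_T\circ\phi^S$.

A current $\mu$ defines a finite flow-invariant measure $\bar\mu$ on $\Gamma\backslash\Gc$ by the formula $\int f\,d\bar\mu=\frac12\int f\psi\,d\mu\,dt$. Its mass $|\bar\mu|$ depends continuously on $\mu$. For $\mu=\widehat\gamma$, the measure $\bar\mu$ is the average of the length measures on the closed orbit of $\gamma$ and its flip, and $|\bar\mu|$ is comparable to $\|\gamma\|$.

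\begin{proof}[Proof of Theorem~\ref{A}(1) and (2)]
The functions $L_T(\mu)=\frac1T\int D_T\,d\bar\mu$ are continuous and linear. As in \cite{EPS}, subadditivity gives a limit $L_\rho=\lim_TL_T=\inf_TL_T$, and $L_\rho(\widehat\gamma)=\ell_\rho(\gamma)$. Apply Proposition~\ref{additive} with $t_i=iT$, integrate, and let $k\to\infty$. This gives
\[0\leq L_T(\mu)-L_\rho(\mu)\leq(\epsilon+C'_\epsilon/T)\,|\bar\mu|~.\]
The convergence is therefore locally uniform, and $L_\rho$ is continuous. Multiples of counting currents are dense \cite{Bo2}. This gives uniqueness and the first equivalence in (2).

By Kingman's theorem, $D_T/T$ converges almost everywhere and in $L^1(\bar\mu)$ to an invariant function $\lambda\geq0$ with integral $L_\rho(\mu)$. The same limit holds in backward time. It remains to show that, for almost every $v$, we have $\lambda(v)=0$ exactly when $v\in\Omega^*\times\Rb$.

Suppose $\lambda=\lambda(v)>0$. Then $(c_v(k),c_v(k+1))_o=\lambda k+o(k)$. Summing visual distances shows that $c_v(k)$ converges to a boundary point $\xi_+$, with $(c_v(k),\xi_+)_o\geq\lambda k-o(k)$. Likewise $c_v(-k)$ converges to a point $\xi_-$. If $\xi_+=\xi_-$, it follows that $D_{2k}(\phi^{-k}v)=o(k)$. Since $D_{2k}\circ\phi^{-k}/2k\to\lambda$ in $L^1$, this happens only on a null set. When $\xi_+\neq\xi_-$, we have $v\notin\Omega^*\times\Rb$.

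Conversely, the complement of $\Omega^*\times\Rb$ is the union of the closed sets
\[E_M=\{v: D_s(\phi^{-s}v)+D_t(v)-D_{s+t}(\phi^{-s}v)\leq M\text{ for all }s,t\geq0\}~.\]
Almost every $v\in E_M$ returns to $E_M$ with positive frequency. At each return time $t\in[0,T]$, the point $c_v(t)$ is within a bounded distance of $[c_v(0),c_v(T)]$. By \eqref{proper}, these times have measure $O(1+D_T(v))$. Hence $\lambda(v)>0$.
\end{proof}

\section{Escaping geodesics}\label{s:escape}

The following closing lemma refines Bonahon's method of joining two far-away arcs \cite{Bo1}; see also \cite{KL}.

\begin{lemma}\label{closing}
There is $C_1=C_1(\delta)$ with the following property. Let $g_n,h_n\in\Gamma$ converge to distinct boundary points $x,y$. Suppose there are geodesics $[p_n,q_n]$ at distance at least $R$ from $\Gamma o$, with $d(p_n,g_no)$ and $d(q_n,h_no)$ bounded. Then, along a subsequence, there are elements $\gamma_n$ of infinite order such that:
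\begin{enumerate}
\item $r(\gamma_n)\geq R-C_1$;
\item the distances in $\Gamma$ from $g_n$ to an axis of $\gamma_n$, and from $\gamma_ng_n$ to $h_n$, are bounded.
\end{enumerate}
In particular $(\gamma_n^-,\gamma_n^+)\to(x,y)$.
\end{lemma}

\begin{proof}
Put $k_n=g_n^{-1}h_n$. Passing to a subsequence, assume that $k_n^{\pm1}\to z^\pm\in\partial_\infty\Gamma$, and that each of the sets $\{g_n^{-1}p_n\}$ and $\{h_n^{-1}q_n\}$ has diameter at most $1$.

There is an $m$ with $k_mz^-\neq z^+$. Otherwise the elements $k_nk_1^{-1}$ would fix $z^+$, and both they and their inverses would tend to $z^+$. This is impossible, because an infinite point stabilizer is two-ended.

Fix such an $m$. For large $n$ the element $k_nk_m^{-1}$ has infinite order, and its fixed points converge to the distinct points $z^+$ and $k_mz^-$. Hence $\gamma_n=g_nk_nk_m^{-1}g_n^{-1}$ satisfies (2), and $\|\gamma_n\|\to\infty$.

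The geodesics $[p_n,q_n]$ and $h_nh_m^{-1}[q_m,p_m]$, with two segments of length at most $1$, form a path from $p_n$ to $\gamma_np_n$. This path stays $R-1$ away from $\Gamma o$. If $\ell_\rho(\gamma_n)$ exceeds a constant depending on $\delta$, the axis of $\rho(\gamma_n)$ lies uniformly close to the translates of this path, and (1) follows. If $\ell_\rho(\gamma_n)$ is below this constant and $r(\gamma_n)<R$, then a conjugate of $\gamma_n$ moves $o$ a bounded amount. By properness this occurs for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
Suppose $L_\rho(\mu)=0$, and let $U$ be a compact neighborhood of a point of $\supp\mu$. Since $\Ec{esc,h}$ is closed, it suffices to show that it meets $U$. Choose $v$ with $\lambda(v)=0$ whose orbit visits $\Gamma\cdot(U\times[0,1])$ with positive frequency.

Fix $R$. Mark the ends of $[c_v(0),c_v(T)]$ and points at unit spacing along it, and keep the marked points within $R+1$ of $\Gamma o$. Choosing nearest orbit points gives elements $g_v=h_0,h_1,\dots,h_k=g_{\phi^Tv}$, with $k=o(T)$. If $h_{i-1}$ and $h_i$ are far apart, then the discarded points between them span a geodesic at distance at least $R$ from $\Gamma o$. Its ends are within $R+2$ of $h_{i-1}o$ and $h_io$.

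Apply Lemma~\ref{polygon} in the Cayley graph to the polygon with vertices $h_i$. All but $o(T)$ of the side $\sigma=[h_0,h_k]$ lies uniformly close to the other sides. The points of $\sigma$ close to $[h_{i-1},h_i]$ span a segment $I_i$, which fellow-travels that side. So for fixed $S$, all but $o(T)$ of $\sigma$ lies in some $I_i$ at distance at least $S$ from its ends.

For large $T$, one of the visits to $\Gamma\cdot(U\times[0,1])$ occurs at such a point. Translate this visit into $U\times[0,1]$ and let $S\to\infty$. The translated pairs $(h_{i-1},h_i)$, suitably ordered, subconverge to a point of $U$. Lemma~\ref{closing} then gives elements with $r\geq R-C_1$ whose pairs of fixed points are arbitrarily close to $U$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $(x,y)\in\Omega$, and let $g_n\to x$ and $h_n\to y$ along a quasi-geodesic joining $x$ and $y$. Fix $R$. We claim that $[g_no,h_no]$ stays $R$ away from $\Gamma o$, except within a bounded distance of its ends. The argument is that of Mj's criterion \cite{Mj}.

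If the claim fails, there are points $k_no$ within $R$ of these geodesics whose distances to both ends tend to infinity. Along a subsequence, $k_n^{-1}(g_n,h_n)$ converges to a pair $(x',y')$ with $\xi(x')\neq\xi(y')$. Then $x'\neq y'$, so $k_n^{-1}(x,y)\to(x',y')$ as well. This is impossible, since $\Omega$ is closed and invariant.

Thus Lemma~\ref{closing} applies for every $R$, and $\Omega\subset\Ec{esc,h}$. The reverse inclusion is in \cite[Theorem~B]{MW}.

Now let $\mu\in\hE{cont}$ be ergodic. Choose $v\in\Omega\times\Rb$ generic in both time directions for an ergodic component of $\bar\mu$. The flip-symmetrization of this component is proportional to $\bar\mu$. Apply the claim and Lemma~\ref{closing} to $g_{\phi^{-n}v}$ and $g_{\phi^nv}$. By (2) of the lemma, the closed orbit of $\gamma_n$ shadows $\phi^{[-n,n]}v$, arbitrarily well away from the ends of this segment. So $\widehat\gamma_n\to\mu$ projectively. Since $R$ is arbitrary, $\mu\in\hE{esc}$.
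\end{proof}

\section{A contracting current that does not escape}\label{s:example}

Let $\Gamma$ be free on $a,b_1,b_2,c_1,c_2$. We construct an infinite complex with fundamental group $\Gamma$, in which certain words $\gamma_j$ with a definite proportion of $a$'s have short representatives. Each shortcut is forced to cross the orbit of the base point along a long barrier. A geodesic can avoid the barrier only by reading a very long word $H_j$ in $c_1,c_2$, which dilutes the $a$'s. As in \cite{BR}, hyperbolicity comes from inserting small cancellation words.

\subsection{Construction of the example}
Put $m=1000$, and define the \emph{blocks}
\[u_i(x,y)=\prod_{s=mi}^{mi+m-1}xy^s\qquad(i\geq1)~.\]
Then $m^2i\leq|u_i|\leq2m^2i$. A subword of $u_i$ that occurs a second time among the blocks contains at most one $x$, so it has length at most $4mi$. Set $\Phi(b_i)=u_i(b_1,b_2)$ and $\Phi(c_i)=u_i(c_1,c_2)$ for $i=1,2$. This defines an injective endomorphism of $\langle b_1,b_2,c_1,c_2\rangle$. The complex $M$ has three parts.

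\medskip\noindent{\bf The telescope.}
Take vertices $x_k$ for $k\geq0$, and edges $t_k$ from $x_k$ down to $x_{k-1}$. Put $\tau_k=t_k\cdots t_1$, with $\tau_0$ constant. At each $x_k$ attach loops labeled $b_1,b_2,c_1,c_2$, and at $x_0$ also a loop $a$. Write $w[k]$ for the word $w$ spelled at $x_k$. For each of the four letters $z$ and each $k\geq1$, attach a cell giving the relation
\[z[k]=t_k\,\Phi(z)[k-1]\,t_k^{-1}~.\]

\medskip\noindent{\bf The funnel.}
Let $G_0$ be the graph formed by all the $t_k$ and the loops $b_1[0],b_2[0]$. Let $G_d$ be a copy of $G_0$ with each edge divided into $m^d$ edges. Join each vertex of $G_d$ down to the corresponding vertex of $G_{d+1}$ by a vertical edge. Fill in one cell beneath each edge of $G_d$; its bottom has $m$ edges.

For an immersed path $\pi$ in $G_0$, let $\mathsf R_d(\pi)$ be the rectangle of cells with top $\pi$ and depth $d$. Let $\mathsf L_d(\pi)$ be the path down its left side and along its bottom. Let $\mathsf U_d(\pi)$ be this path continued up the right side. Finally, let $\nu_j$ be $\tau_j$ followed by $j$ vertical edges, so that $\nu_j\simeq\mathsf L_j(\tau_j)$.

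\medskip\noindent{\bf The strips.}
Fix a large integer $n$, and put $\sigma_0=\sigma_0'=a$. Given the loop $\sigma'_{j-1}$ at $x_{j-1}$, define
\begin{align*}
\eta_j&=\mathsf U_j\big(\tau_j\,b_1[0]^{-1}\tau_{j-1}^{-1}\big)\,(\sigma'_{j-1})^{-n}\,t_j^{-1}~,&N&=|\eta_j|~,\\
\omega_j&=u_3u_4\cdots u_{N+2}~,\\
\zeta_j&=\mathsf L_j\big(\tau_j\,\Phi^j(\omega_j)[0]\big)~,&N'&=|\zeta_j|~,\\
J_j&=u_{N+3}\cdots u_{N+N'+2}~,
\end{align*}
where the blocks are in $b_1,b_2$. The paths $\eta_j$ and $\zeta_j$ are immersed. We call the first factor of $\eta_j$ the \emph{buffer}, and denote its length by $i_0$.

The strip of \emph{stage} $j$ is a row of cells separated by new edges $f_i$, $-N'\leq i\leq N$. We call these \emph{rungs}, and orient them from a side $\alpha$ to a side $\beta$. Reading away from $f_0$, attach the sides as follows:
\begin{itemize}
\item each cell in the positive direction has one edge of $\eta_j$ on $\alpha$ and one block of $\omega_j[j]$ on $\beta$;
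\item each cell in the negative direction has one block of $J_j[j]$ on $\alpha$ and one edge of $\zeta_j$ on $\beta$.
\end{itemize}
The rung $f_0$ is a loop at $x_j$. Attach one more cell, giving the relation $f_0=u_{k_j}(c_1,c_2)[j]$. Then put
\[\sigma_j=f_N\,\nu_j\,f_{-N'}^{-1}~,\qquad\sigma_j'=f_N\,\mathsf L_j(\tau_j)\,f_{-N'}^{-1}~.\]

It remains to choose $k_j\geq3$. Write $H_j=\Phi^j(u_{k_j}(c_1,c_2))$. The block $u_{k_j}$ and any product of the blocks $u_1,u_2$ have common prefix and suffix of length at most $3m$. By bounded cancellation for $\Phi^j$, the common prefix and suffix of $H_j$ and $H_{j'}$, for $j<j'$, are bounded in terms of $j$ alone. So we can choose the $k_j$ such that
\begin{equation}\label{H}
|H_j|\geq3j(2n)^j~,
\end{equation}
and such that, in every reduced word in the $H_j^{\pm1}$, the middle third of each factor survives free reduction. In particular the $H_j$ freely generate a subgroup.

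\medskip
The complex $M$ is locally finite, since each vertex is used by finitely many stages. The funnel collapses onto $G_0$. Once the later stages are removed, a strip collapses onto its sides and $f_0$, and then $f_0$ is a free edge. So $M$ deformation retracts to the rose at $x_0$, and $\pi_1(M)=\Gamma$.

Moreover, $M$ satisfies the small cancellation condition $C'(1/100)$. Indeed, a piece in a funnel cell is a single edge. Every other cell consists of a block $u_i$ and at most three more edges, and no block is used twice at the same vertex. So its pieces have length at most $8mi+3<|u_i|/100$.

Let $Y$ be the universal cover of $M$. Let $X$ be the graph obtained from $Y^{(1)}$ by joining any two vertices of a common cell. Then $X$ is locally finite and $\Gamma$ acts freely on it. We take $o$ over $x_0$.

\begin{lemma}\label{contracting}
If $n$ is large, the elements $\gamma_j=\tau_j^{-1}\sigma_j\tau_j$ satisfy $\ell_\rho(\gamma_j)/\|\gamma_j\|\to0$. They are positive words in which the proportion of $a$'s is bounded away from zero.
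\end{lemma}

\begin{proof}
We have $f_N\simeq\eta_j^{-1}f_0\,\omega_j[j]$ and $f_{-N'}\simeq J_j[j]^{-1}f_0\,\zeta_j$. Also $\zeta_j\simeq\omega_j[j]\,\nu_j$. Therefore $\sigma_j\simeq\sigma'_j\simeq\eta_j^{-1}J_j[j]$, which means
\[\gamma_j=\gamma_{j-1}^n\,b_1\,\Phi^j(J_j)~.\]
This positive word has $n^j$ letters $a$, while $\ell_\rho(\gamma_j)\leq|\sigma_j|=2j+2$.

With implied constants independent of $n$ and $j$, we have $N\leq ne^{O(j)}$, then $N'\leq n^2e^{O(j)}$, and then $|\Phi^j(J_j)|\leq n^4e^{O(j)}$. Thus $|\Phi^j(J_j)|\leq n^4\Lambda^j$ for an absolute constant $\Lambda$. If $n>\Lambda$, then $|\gamma_j|/n^j$ is bounded.
\end{proof}

\subsection{Taut paths}
Call an edge path in $Y$ \emph{taut} if it is immersed and no subpath runs along more than two thirds of the boundary of a cell. Let $Z\to Y$ be a combinatorial map from a connected complex which is an immersion on $1$-skeleta. Call it \emph{convex} if every path in $Z$ that maps to an arc comprising at least a quarter of the boundary of a cell $\Delta$ lies on a cell of $Z$ over $\Delta$. The next lemma is a standard form of the local convexity criterion in small cancellation theory.

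\begin{lemma}\label{convex}
If $Z\to Y$ is convex, a taut path $q$ joining the images of vertices $z,z'\in Z$ lifts to a path from $z$ to $z'$.
\end{lemma}

\begin{proof}
Take a path $P$ in $Z$ from $z$ to $z'$ and a reduced diagram between its image and $q$. We induct on area, and then on boundary length. By Greendlinger's lemma \cite{McW}, a nontrivial diagram is a single cell or has two spurs or shells. Here a shell is a cell with an outer arc comprising more than $97\%$ of its boundary. One of the two has at most one endpoint of $q$ in the interior of its outer arc.

Since $q$ is taut, such a shell, or a single cell, has more than a quarter of its boundary along an arc of $P$. So it lifts to $Z$, and we push $P$ across it. A spur is either a backtrack of $P$ or a common end edge of $P$ and $q$, and we remove it.
\end{proof}

A reduced diagram for a triangle of taut paths has no shell along a single side. So Strebel's classification of triangles applies \cite{St} (compare \cite{GS}), and such triangles are uniformly slim in $X$. By Lemma~\ref{convex}, a taut path joining two vertices of a cell stays in that cell. The guessing geodesics criterion \cite[Proposition~3.1]{Bow} now shows that $X$ is hyperbolic, and that taut paths are uniformly Hausdorff close to geodesics of $X$.

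For $\gamma\neq1$, a shortest edge loop in its free homotopy class lifts to a $\gamma$-invariant line. This line is taut. Indeed, an overlap with a cell consists of at most one period, which is at most half the perimeter, together with a piece. Hence $\gamma$ is loxodromic, and this line is uniformly close to its axis.

Let $K\subset M$ consist of the edges $t_k$, all $c$-loops, all rungs $f_0$, and all cells containing a $c$-block. It deformation retracts to the rose on $c_1,c_2$. For a lift $S\subset Y$ of the strip of stage $j$, let $K_S$ be the lift of $K$ containing its rung $f_0$. Form a complex $Z\to Y$ by gluing the following parts to $S$.
\begin{enumerate}
\item The \emph{band} of telescope cells with rows $\Phi^{j-k}(\omega_j)[k]$, $0\leq k\leq j$, and with both sides $\tau_j$. Its top row is glued to the positive part of $\beta$.
\item The rectangle $\mathsf R_j(\tau_j\Phi^j(\omega_j)[0])$. Its top is glued to the left side and the bottom of the band, and its path $\zeta_j$ is glued to the negative part of $\beta$.
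\item The rectangle bounded by the buffer and, if $j>1$, a rectangle $\mathsf R_{j-1}(\tau_{j-1})$ along each of the $n$ copies of $\mathsf L_{j-1}(\tau_{j-1})^{-1}$ in $\eta_j$. These rectangles and the positive part of $\alpha$ form the \emph{upper part} of $Z$.
\item The complex $K_S$, glued along $f_0$ and the two copies of $\tau_j$ issuing from its ends.
\end{enumerate}
The bottom row of the band lies over $x_0$. It is the barrier mentioned above.

\begin{lemma}\label{Zconvex}
The map $Z\to Y$ is convex.
\end{lemma}

\begin{proof}
The rows of the band are positive words, and $\eta_j$, $\zeta_j$ and the tops of the rectangles are immersed. The remaining edges at each vertex of $Z$ have different types or directions. So the map is an immersion on $1$-skeleta. It therefore suffices, given a path $P$ over a quarter of $\partial\Delta$, to find a cell of $Z$ over $\Delta$ sharing an edge with $P$.

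If $\Delta$ is a funnel cell, $P$ contains one of its bottom edges. Every horizontal edge of positive depth in $Z$ lies on the bottom of a funnel cell of $Z$, and this cell maps to $\Delta$. If $\Delta$ has a $c$-block, then $P$ contains an edge of $K_S$ over that block, and $\Delta$ lifts to $K_S$.

If $\Delta$ has a $b$-block, then $P$ contains a subpath of this block of length at least $|\partial\Delta|/10$. The subpath lies in a row of the band or in the negative part of $\alpha$. These are concatenations of blocks of cells of $Z$. If none of the cells it meets were over $\Delta$, the subpath would consist of pieces. Since a piece cannot contain a whole block, there would be at most two, and this is too short.
\end{proof}

We use the following observation about \emph{descent}. Each rectangle is a stack of rows of cells, and so is the band with the positive cells of $S$ placed on top. Suppose a taut path comes down a side edge of one of these cells. It cannot run along the whole bottom of a cell, so it cannot reach the foot of another side edge in that row. Hence it never goes up again while it remains in the stack. If it came down away from the left side of the stack, it never reaches that side.

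Call a crossing of a rung $f_i$ \emph{loaded} if $i\geq i_0$. An \emph{arch} is a path $f_k^{-1}qf_l$ with $k,l\geq1$, where the two rungs belong to the same lifted strip and $q$ lifts to the upper part of $Z$.

\begin{lemma}\label{barrier}
Let $p$ be a taut line that avoids $\Gamma o$. A loaded crossing of $S$ by $p$ is either the first or last edge of an arch in $p$, or it is the only crossing of $S$ and $p$ misses $K_S$.
\end{lemma}

\begin{proof}
First suppose that $p$, with either orientation, crosses $f_i$ from $\alpha$ to $\beta$, where $i\geq1$. We claim that it never afterwards meets $\alpha$ or $K_S$. If it did, the intervening subpath would lift to $Z$ by Lemmas~\ref{convex} and~\ref{Zconvex}. By descent, the lift can leave the band only through its bottom row, which lies over $x_0$. This proves the claim.

Now orient $p$ so that the loaded crossing goes from $\beta$ to $\alpha$. By the claim, $p$ has no earlier crossing of $S$ and no earlier visit to $K_S$. Suppose there is a later one, and lift the subpath up to the first such event to $Z$. Until that event the lift stays in the upper part.

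The upper part meets $K_S$ only in the segment $\tau_j$ on top of the buffer rectangle. The lift can enter this rectangle only at its top right corner. To reach $K_S$ along the top it would have to pass over $x_0$. If it leaves the top, it cannot return, by descent. So the event is a crossing of a rung $f_l$ with $l\geq1$, and we have an arch.
\end{proof}

\subsection{Escaping geodesics in the example}

\begin{proposition}\label{dilute}
Suppose that a $\gamma$-invariant taut line $p$ avoids $\Gamma o$ and crosses no rung of stage less than $j_0$. Then the cyclically reduced form of $\gamma$ contains at most $\|\gamma\|/j_0$ letters $a^{\pm1}$.
\end{proposition}

\begin{proof}
Only finitely many stages occur in $p$. The only rungs in the interior of an arch of stage $j$ have stage $j-1$. So any two arches in $p$ are nested or edge-disjoint. Replace each maximal arch by the subpath of $\beta$ with the same endpoints, which consists of $b$-loops. Call the resulting $\gamma$-invariant path $p'$. Every loaded crossing in $p'$ is of the second kind in Lemma~\ref{barrier}.

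Next, working down from the highest stage, replace each rung $f_i$ with $i\neq0$ by the homotopic path that runs along $\alpha$, across $f_0$, and back along $\beta$. Call the result $p''$. These replacements create no $c$-loops. Only loaded crossings create $a$-edges or rungs of other strips.

Say that an $a$-edge, or a lifted strip, is \emph{subordinate} to $S$ if it has an edge on the side $\alpha$ of $S$, or recursively of a strip subordinate to $S$. At most $(2n)^j$ edges labeled $a$ are subordinate to a strip of stage $j$.

Let $T\subset Y$ be the Cayley tree, and let $e$ be an $a$-edge on the axis of $\gamma$ in $T$. The retraction $Y\to T$ maps $p''$ over the whole axis, so $p''$ contains $e$. Since $p'$ has no $a$-edges, $e$ is subordinate to a strip with a loaded crossing in $p'$. Choose such a strip $S$ of largest stage $j$.

Then $p''$ traverses the rung $f_0$ of $S$ exactly once. Indeed, $p'$ crosses $S$ only once. Any other traversal would come from a loaded crossing of a strip to which $S$, and hence $e$, is subordinate. This would contradict the choice of $j$. Moreover $p''$ contains no $c$-loop of $K_S$, because $p$ misses $K_S$.

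Let $T_S\subset T$ be the image of $K_S$, the tree of a coset of $\langle c_1,c_2\rangle$. The image of $p''$ moves within $T_S$ only when $p''$ crosses a rung of type $f_0$ in $K_S$. Each excursion out of $T_S$ returns to the vertex where it left. So the intersection of the axis with $T_S$ is the free reduction of a finite word in the $H_i^{\pm1}$. View this word as a path in the Cayley tree of the free group on the $H_i$. The edge coming from $S$ is traversed exactly once, so it survives in the reduced path. By the choice of the $H_i$, the middle third of this copy of $H_j$ lies on the axis.

Distinct strips give disjoint middle thirds, and $S$ can be chosen $\gamma$-equivariantly in terms of $e$. Each chosen strip accounts for at most $(2n)^j$ edges labeled $a$. By \eqref{H}, it also accounts for at least $j(2n)^j$ edges of the axis. Since $j\geq j_0$, the proposition follows.
\end{proof}

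\begin{proof}[Proof of Theorem~\ref{B}]
Let $U\subset\dd$ be the compact open set of lines through the edge $[1,a]$. Then $\widehat\gamma(U)$ is twice the number of letters $a^{\pm1}$ in the cyclically reduced form of $\gamma$. By Lemma~\ref{contracting}, any limit of $\widehat\gamma_j/\|\gamma_j\|$ lies in $\hE{cont}$ and gives $U$ positive mass.

Each stage adds finitely many cells to $M$. So for any $j_0$, Proposition~\ref{dilute} applies to all $\gamma$ with $r(\gamma)$ sufficiently large. Hence $\widehat\gamma(U)/\|\gamma\|\to0$ uniformly as $r(\gamma)\to\infty$, and every current in $\hE{esc,m}$ vanishes on $U$. Thus $U$ meets $\Ec{cont}$ but not $\Ec{esc,m}$.
\end{proof}

\section{Geometric finiteness in real hyperbolic space}\label{s:gf}

We now prove Theorem~\ref{D}. A parabolic element defines a contracting current, so under the hypothesis it is conjugate into a member of $\Pc$. It therefore suffices to assume that $\rho$ is geometrically infinite and find a contracting current not supported in $\bigcup_{P\in\Pc}[P]$.

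Each $P\in\Pc$ is virtually abelian, hence two-ended, and $\Pc$ is almost malnormal. Index the horoballs by the cosets $gP$, and take $o$ outside all of them.

We use transition points in the sense of \cite{Hr}. Fix a large $D$, and then a much larger $E$. A vertex of a geodesic in the Cayley graph is \emph{deep} in $gP$ if the subsegment of radius $E$ about it lies within $D$ of $gP$. A vertex deep in no coset is a \emph{transition vertex}. By quasiconvexity, the vertices deep in a given coset form an interval, which we call a \emph{run}. By malnormality, distinct runs are separated by transition vertices. Below, $C$ denotes constants depending only on these fixed choices and $\rho$.

\subsection{An area estimate}
For each horoball $B$, use upper half-space coordinates in which $B=\{h\geq1\}$. The stabilizer of $B$ preserves a Euclidean line in $\Rb^{n-1}$ and acts cocompactly on it. Let $z$ be the orthogonal coordinate along this line. Put $\vartheta_B=\chi(h)\,dz$, where $\chi$ is a smooth function equal to $0$ for $h\leq h_0$ and to $1$ for $h\geq2h_0$. We make these choices equivariantly up to sign.

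For $h_0$ large, the following hold.
\begin{enumerate}
\item All $\vartheta_B$ vanish along $[go,g'o]$ when $g,g'$ are adjacent in $\Gamma$.
\item If $g,g'$ are within $D$ of the coset of $B$, then $\vartheta_{B'}$ vanishes along $[go,g'o]$ for every $B'\neq B$, and
\[\Big|\int_{[go,g'o]}\vartheta_B\Big|\geq d_\Gamma(g,g')/C-C~.\]
\end{enumerate}
For (2), note that the geodesic stays in a bounded neighborhood of $B$. Its part below height $2h_0$ has bounded horizontal length, so the integral is $z(g'o)-z(go)+O(1)$.

The forms $d\vartheta_B$ are uniformly bounded and have disjoint supports. Geodesic triangles have area at most $\pi$. As in the construction of Barge--Ghys \cite{BG}, Stokes' theorem therefore gives
\begin{equation}\label{stokes}
\sum_B\Big|\int_Q\vartheta_B\Big|\leq Ck
\end{equation}
for every geodesic $k$-gon $Q$.

\subsection{Distorted segments}

\begin{lemma}\label{segments}
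If $\rho$ is geometrically infinite, there are $\theta>0$ and a sequence of segments $J=[g,g']$ of geodesics in $\Gamma$ such that $|J|\to\infty$, $d(go,g'o)=o(|J|)$, and $J$ has at least $\theta|J|$ transition vertices.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{YY} (see also \cite{Bo1,KL}), there are loxodromic elements $\gamma$ with $r=r(\gamma)$ arbitrarily large. After passing to a power, $\gamma$ preserves a geodesic $c$ in the Cayley graph \cite{De}. Let $N$ be the number of transition vertices in one period. Then $N\geq1$, since $\rho(\gamma)$ is not parabolic. Call a run of $c$ \emph{crossed} if its horoball meets the axis of $\rho(\gamma)$.

Form a polygon in $\Hb^n$ from $k$ periods of $c$, with one side for each run and one for each remaining edge. Close it up using a segment of the axis and two connecting segments whose length is independent of $k$. The polygon has at most $3kN+3$ sides, and the connecting segments meet a number of horoballs bounded independently of $k$. For every other uncrossed run, only its own side contributes to the integral of its form. Letting $k\to\infty$ in \eqref{stokes}, we find that the uncrossed runs in one period have total length at most $CN$.

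If no run is crossed, take $J$ to consist of many periods. It has a definite proportion of transition vertices. Also $d(go,g'o)/|J|$ is close to $\ell_\rho(\gamma)/\|\gamma\|$, which is $O(1/r)$ by Corollary~\ref{far}.

Otherwise, some segment $J=[g,g']$ between consecutive crossed runs has a definite proportion of transition vertices. Let $y,y'$ be points of the axis in the horoballs $B\neq B'$ of these runs. If $|J|$ stayed bounded as $r\to\infty$, there would be finitely many possibilities for $g^{-1}(B,B')$. Every geodesic from $B$ to $B'$ would then pass within a bounded distance of $go$, contradicting $r\to\infty$. So $|J|\to\infty$.

The geodesic $[go,g'o]$ lies within $2\delta$ of $[go,y]\cup[y,y']\cup[y',g'o]$. The middle segment is at distance at least $r$ from $\Gamma o$. A point of $[go,y]$ at distance at least $s$ from both ends has depth at least $s-C$ in $B$. A point within $s$ of $y$ is at least $r-s$ from $\Gamma o$. The same applies to $[y',g'o]$. So for fixed $R$ and large $r$, the geodesic $[go,g'o]$ stays $R$ away from $\Gamma o$ except within $R+C$ of its ends. Corollary~\ref{far} gives $d(go,g'o)\leq C|J|/R+C_R$, as required.
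\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Translate the segments of Lemma~\ref{segments} to have the form $J=[1,g]$. There is a finite set $F\subset\Gamma$ such that, for each long $g$ and some $f\in F$, the element $gf$ has infinite order and its flow line passes uniformly close to $1$ and $g$. This closeness depends only on $\Gamma$, and we choose $D$ large compared with it. Then $\|gf\|=|J|+O(1)$ and $\ell_\rho(gf)=o(|J|)$. So a subsequence of $\widehat{gf}$ converges to some $\mu\in\hE{cont}$.

Suppose $\mu$ were supported in $\bigcup_{P\in\Pc}[P]$. Then the closed orbits of the elements $gf$ would spend a proportion tending to $1$ of their time in any given neighborhood of the peripheral orbits. For a small enough neighborhood, the corresponding vertices of $J$ are deep, apart from boundedly many near its ends. This contradicts the lower bound $\theta|J|$ on transition vertices.
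\end{proof}

\end{document}
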